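\documentclass[12pt, letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Optimal Head Start\\ in Tournaments with Managerial Discretion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
A manager picks a colleague and then competes with him for a share of their joint output. Xiao and Zaman (2026) show that an optimal head start leads her to pick the best candidate and that, under a regularity condition, the smallest head start that does so is optimal. We give a simpler proof. A Lipschitz bound shows that her incentive to hire a better candidate has the sign of an explicit function of her lead and his ability. This function is monotone in each argument, so the theorem follows without differentiating the equilibrium conditions of the hiring stage. We also shorten the derivation of their optimal contract under uniform noise and quadratic costs, using the fact that the tournament is strategically zero-sum.
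\end{abstract}

\clearpage

\begin{quote}
\emph{``If each of us hires people who are smaller than we are, we shall become a company of dwarfs.''}

\hfill ---David Ogilvy, \emph{Ogilvy on Advertising}
\end{quote}

\section{Introduction}

The employee who is best placed to judge an applicant is often the one who will later be ranked against him. She may then prefer a weak applicant to a strong one \citep{Carmichael1988,Lazear1995}. A firm that relies on her judgment has to protect her from the competition she brings in, while still giving both employees a reason to work.

\citet{XZ2026}, henceforth XZ, study this problem in a tournament in the style of \citet{LazearRosen1981}. A manager chooses her rival's ability, the winner is paid a share of total output, and the principal can bias the ranking by a head start. Their main theorem (their Proposition~1) has two parts. First, an optimal head start makes the manager hire the best candidate. Second, under a regularity condition, the smallest head start that achieves this is optimal. For uniform noise and quadratic costs, they also find the whole optimal contract (their Propositions~2 and~B.1).

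XZ prove the main theorem in three steps. They differentiate the tournament's first-order conditions at fixed abilities. They then differentiate the manager's hiring incentive along the equilibrium path and estimate the resulting terms, to show that her payoff is quasiconcave. Finally, they invert a second Jacobian, for the system with endogenous hiring, to show that the gain from a better hire outweighs his discouragement. We know of no other proof.

We keep the first step, which is routine, and replace the other two by one observation. Let $S$ be total effort, $x$ the manager's lead, and $G(x)$ her winning probability, with density $g$. She gains from a better hire exactly when $G(x)/g(x)>S$. This test is awkward because $S$ is known only implicitly. Let $T$ be the total effort that the first-order conditions would prescribe if she were indifferent about her rival's effort. Unlike $S$, it is an explicit function of the lead and the rival's ability. The observation is that \emph{$T$ always lies between $S$ and $G/g$}. We may therefore replace $S$ by $T$ in the test, which then becomes monotone in both arguments. Quasiconcavity, the cutoff for hiring the best candidate, and the rise in output below that cutoff all follow from this monotonicity.

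In the uniform--quadratic case, XZ's longest argument shows that the tournament cannot have both an interior equilibrium and one with a sure winner. We avoid their payoff comparison by noting that equilibria are interchangeable. Adding the two first-order conditions then bounds output, and the Cauchy--Schwarz inequality gives the optimal payout ratio.

The proofs below are self-contained, and their hypotheses follow from XZ's. They also cover head starts at which the manager hires the worst candidate, a case XZ leave implicit. We do not revisit XZ's comparative statics in the other parameters or their two-period extension, on which the theorem does not depend.

The model, the propositions, and the content of Lemma~\ref{lem:tournament} are due to XZ. So are the effort formulas at an interior hiring optimum, from which we build $T$, and the plan of bounding profit and then attaining the bound in the uniform--quadratic case. Our contribution is to use those formulas away from the optimum (Lemma~\ref{lem:sign}), together with the shorter arguments described above.

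Two other ideas come from the literature on games and contests. Describing a biased contest by its equilibrium winning probability, as we do through the lead, is in the spirit of \citet{FuWu2020}. Strategically zero-sum games go back to \citet{MoulinVial1978}, and \citet{Ewerhart2017} and \citet{HwangReyBellet2020} use that structure to prove uniqueness of equilibrium in contests.

\section{The Model}

\subsection{Setup}

Abilities lie in $\Theta=[\underline\theta,\bar\theta]$, where $\underline\theta>0$. The principal announces a payout ratio $\alpha\in(0,1)$ and a head start $h\in[-\bar H,\bar H]$. The manager (she), of known ability $\theta_m\in\Theta$, picks the ability $\theta_n\in\Theta$ of the new hire (he). The two then choose efforts $e_m,e_n\geq0$ simultaneously, at costs $c(e_i)/\theta_i$. The function $c$ is twice continuously differentiable, with $c''>0$, $c(0)=c'(0)=0$, and $\lim_{e\to\infty}c'(e)>2\bar\theta$.

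Agent $i$ produces $e_i+\varepsilon_i$. For the ranking only, $h$ is added to the manager's output, and the winner receives the fraction $\alpha$ of total output. The difference $\varepsilon_n-\varepsilon_m$ has distribution $G(x)=F(x/\sigma)$, whose density $g$ is symmetric, unimodal, and continuously differentiable. Conditional on this difference, the sum of the shocks has mean zero. Write
\[
S=e_m+e_n,\qquad x=e_m-e_n+h
\]
for expected output and the manager's \emph{lead}. The principal earns $(1-\alpha)S$, and the agents earn
\[
u_m=\alpha G(x)S-\frac{c(e_m)}{\theta_m},\qquad
u_n=\alpha\bigl(1-G(x)\bigr)S-\frac{c(e_n)}{\theta_n}.
\]
We consider subgame-perfect equilibria in pure strategies.

XZ take $\sigma$ and $\bar H$ to be large and $\underline\theta$ to be small. We record what is needed of each. Define $\bar e>0$ by $c(\bar e)=2\bar\theta\bar e$, let $\kappa$ and $\bar\kappa$ be the minimum and maximum of $c''$ on $[0,\bar e]$, and let $X=[-\bar H-\bar e,\bar H+\bar e]$. Until Section~\ref{sec:payout}, we assume
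\begin{gather}
g>0,\qquad 2g+2\bar e|g'|<\kappa/\bar\theta,\qquad (G/g)'\geq 2\bar\theta g/\kappa\qquad\text{on }X,\tag{A1}\label{A1}\\
\bar H\geq2\bar e,\qquad \bar\kappa\,\underline\theta\leq\bar\theta\bigl(\kappa-2\bar\theta g(0)\bigr).\tag{A2}\label{A2}
\end{gather}
Assumption~\eqref{A1} holds for all large $\sigma$. Indeed, $f=F'$ satisfies $f(0)>0=f'(0)$. Hence, as $\sigma\to\infty$, the density $g$ becomes positive on $X$, while $g\to0$, $g'\to0$, and $(G/g)'(x)=1-(Ff'/f^2)(x/\sigma)\to1$ uniformly on $X$. This is the limit in which XZ work. Assumption~\eqref{A2} says that $\bar H$ is large and $\underline\theta$ is small.\footnote{The bound $\bar H\geq2\bar e$ is used only to show that some feasible head start induces the best hire. One may instead assume this directly, as XZ do.}

\subsection{Tournament Stage}

Define
\[
\delta=G(x)-Sg(x),
\]
so that $\partial u_m/\partial e_n=\alpha\delta$. Thus $\delta$ measures what the manager gains from her rival's effort: a larger prize, less a smaller chance of winning it. In this notation, the first-order conditions for effort are
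\begin{equation}\label{eq:foc}
c'(e_m)=\alpha\theta_m\bigl(2G(x)-\delta\bigr),\qquad c'(e_n)=\alpha\theta_n(1-\delta).
\end{equation}

\begin{lemma}\label{lem:tournament}
For each $(h,\theta_n)$, the tournament has exactly one pure-strategy equilibrium. It lies in $(0,\bar e)^2$, solves~\eqref{eq:foc}, and is continuously differentiable in $(h,\theta_n)$, with
\[
\frac{\partial e_n}{\partial\theta_n}>0,\qquad \frac{\partial x}{\partial\theta_n}<0,\qquad \frac{\partial x}{\partial h}>0.
\]
Moreover, $\partial S/\partial h\leq0$ if and only if
\begin{equation}\label{eq:reg}
S\,\frac{g'(x)}{g(x)}\leq\frac{c''(e_m)/\theta_m-c''(e_n)/\theta_n}{c''(e_m)/\theta_m+c''(e_n)/\theta_n},
\end{equation}
and the same equivalence holds with strict inequalities.
\end{lemma}

Inequality~\eqref{eq:reg} is XZ's regularity condition. All proofs are in Appendix~\ref{app:proofs}.

\subsection{Hiring Stage}

Let $U(h,\theta_n)$ be the manager's equilibrium payoff in the tournament, which she maximizes over $\theta_n$. Let $\phi$ be the inverse of $c'$. If $\delta=0$, then~\eqref{eq:foc} gives the efforts explicitly:
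\begin{equation}\label{eq:efforts}
e_m=\phi\bigl(2\alpha\theta_mG(x)\bigr),\qquad e_n=\phi(\alpha\theta_n).
\end{equation}
Whether or not $\delta=0$, define
\[
T(x,\theta_n)=\phi\bigl(2\alpha\theta_mG(x)\bigr)+\phi(\alpha\theta_n),\qquad
Z(x,\theta_n)=\frac{G(x)}{g(x)}-T(x,\theta_n).
\]

\begin{lemma}\label{lem:sign}
At the equilibrium of every tournament, $\partial U/\partial\theta_n$, $\delta$, and $Z(x,\theta_n)$ have the same sign. On $X\times\Theta$, the function $Z$ is strictly increasing in $x$ and strictly decreasing in $\theta_n$.
\end{lemma}

The reason is that $G/g$ differs from $S$ by $\delta/g$, whereas deleting $\delta$ from~\eqref{eq:foc} moves total effort in the same direction by a smaller amount. So $T$ lies between $S$ and $G/g$.

\section{Optimal Head Start}

A larger head start raises the lead and hence raises $Z$. A better hire lowers $Z$, both directly and through the lead. The manager therefore hires up to the point where $Z=0$, and that point rises with the head start. Along the curve $Z=0$, lead and ability rise together, so both efforts in~\eqref{eq:efforts} rise. Output on this curve is thus largest when the best candidate is hired. This is the substance of XZ's main theorem.

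\begin{proposition}[Xiao and Zaman]\label{prop:main}
Fix $\alpha\in(0,1)$. For each head start $h$, the manager has a unique optimal hire $\theta_n^*(h)$. There is a cutoff $\bar h(\alpha)\in[-\bar H,\bar H]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\theta_n^*(h)=\bar\theta$ if and only if $h\geq\bar h(\alpha)$.
\item Both efforts increase strictly with $h$ while the hire is interior, and every $h<\bar h(\alpha)$ yields strictly less output than $\bar h(\alpha)$.
\item An optimal head start exists, and every optimal head start induces the hire $\bar\theta$.
\item If~\eqref{eq:reg} holds at $\theta_n=\bar\theta$ for all $h>\bar h(\alpha)$, then $\bar h(\alpha)$ is optimal. If it holds strictly, no other head start is optimal.
\end{enumerate}
\end{proposition}

\begin{remark}
If $\bar H$ is held fixed as $\sigma\to\infty$, then $\delta\to1/2$ uniformly, so eventually $\bar h(\alpha)=-\bar H$. Because~\eqref{A1} does not require $g'/g$ to be small, our proof also reaches cases in which the manager does hire weak candidates. For normal noise, put $v=x/\sigma$. Using $vt\geq-(v^2+t^2)/2$, we have
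\[
\frac Gg=\sigma\int_0^\infty e^{vt-t^2/2}\,dt,\qquad
\Bigl(\frac Gg\Bigr)'=\int_0^\infty te^{vt-t^2/2}\,dt\geq\tfrac12e^{-v^2/2}\geq\sigma g.
\]
Thus~\eqref{A1} holds on the whole real line for large $\sigma$, and $\bar H$ may be chosen afterwards. Since $Z(x,\bar\theta)\to-\phi(\alpha\bar\theta)<0$ as $x\to-\infty$, the cutoff is interior once $\bar H$ is large.
\end{remark}

\begin{remark}
The hypothesis in (iv) cannot be dropped. Take normal noise and quadratic costs, and let $\sigma\to\infty$ with $\bar H$ large enough to keep the cutoff interior. At the cutoff, $G/g=S\leq2\bar e$, which forces $v\to-\infty$. The left side of~\eqref{eq:reg} then equals $|v|\int_0^\infty e^{vt-t^2/2}dt$, which tends to $1$, while the right side is $(\bar\theta-\theta_m)/(\bar\theta+\theta_m)<1$. In this case the optimal head start exceeds $\bar h(\alpha)$.
\end{remark}

\section{Optimal Payout Ratio}\label{sec:payout}

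Now let $G$ be uniform on $[-M/2,M/2]$, let $c(e)=e^2/2$, and drop \eqref{A1} and~\eqref{A2}. As in XZ's Appendix~B, the loser may also be paid a share $\beta\in[0,\alpha]$. Write
\[
\tau=\alpha+\beta\in(0,1),\qquad\gamma=\alpha-\beta,\qquad\mu=2\theta_m/M.
\]
The manager's expected share of output is $\beta+\gamma G(x)$, the new hire's is $\alpha-\gamma G(x)$, and profit is $\Pi=(1-\tau)S$. Following XZ, we consider only contracts under which the tournament has a pure-strategy equilibrium for every $\theta_n\in\Theta$. We call these contracts \emph{admissible}.

\begin{lemma}\label{lem:uniform}
Suppose $M\geq2\bar\theta$.
\begin{enumerate}[label=(\roman*)]
\item No tournament has two pure-strategy equilibria.
\item Under an admissible contract, equilibrium output satisfies $S\leq\tau\bar\theta/(1-\mu\gamma)$.
\item Let $\beta=0$ and $\alpha\bar\theta+\alpha\bar\theta/(1-\mu\alpha)<M$. The contract with $h=2\alpha\bar\theta-M/2$ is admissible, induces the hire $\bar\theta$, and attains the bound in (ii). If $\theta_m<\bar\theta$, no other head start attains it.
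\end{enumerate}
\end{lemma}

When $M\geq4\bar\theta$, part (iii) applies to every $\alpha$, so it gives the optimal head start for each payout ratio. Optimizing over the shares as well yields XZ's Propositions~2 and~B.1.

\begin{proposition}[Xiao and Zaman]\label{prop:payout}
Suppose $M\geq2\bar\theta$ and $M(M-2\theta_m)>\bar\theta^2$. Let
\[
\alpha^*=\frac1{1+\sqrt{1-2\theta_m/M}},\qquad h^*=2\alpha^*\bar\theta-\frac M2,
\]
and assume $|h^*|\leq\bar H$. The winner-take-all contract $(\alpha,\beta,h)=(\alpha^*,0,h^*)$ maximizes profit among admissible contracts, induces the hire $\bar\theta$, and earns $\Pi^*=(\alpha^*)^2\bar\theta$. Every optimal contract has shares $(\alpha^*,0)$, and the optimal contract is unique if $\theta_m<\bar\theta$.
\end{proposition}

XZ assume $M>(1+\sqrt2)\bar\theta$, which implies both of our conditions on $M$. Their expression for profit agrees with ours because $2(1/\alpha^*-\theta_m/M)=1/(\alpha^*)^2$.

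\section{Conclusion}

A head start discourages any given hire but leads the manager to choose a better one. XZ's theorem can be proved without computing either effect. When the manager hires at an interior optimum, the new hire's effort depends only on his ability and the payout ratio, so the only question is which way his ability moves. The monotone function $Z$ answers that question.

\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:tournament}}

\begin{proof}
If $e_i\geq\max\{e_j,\bar e\}$, then $u_i\leq2\alpha e_i-c(e_i)/\bar\theta<0$, which is worse than exerting no effort. So equilibrium efforts, and best responses to efforts in $[0,\bar e]$, are below $\bar e$. We may therefore work on the square $[0,\bar e]^2$, where $x\in X$. Put
\[
a=\frac{c''(e_m)}{\alpha\theta_m}-2g(x),\qquad b=\frac{c''(e_n)}{\alpha\theta_n}-2g(x),\qquad w=Sg'(x).
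\]
By~\eqref{A1}, $a,b>|w|$. The Jacobian of $(\partial u_m/\partial e_m,\partial u_n/\partial e_n)$ with respect to efforts is $-\alpha\mathbf J$, where
\[
\mathbf J=\begin{pmatrix}a-w&w\\-w&b+w\end{pmatrix},\qquad D=\det\mathbf J=(a-w)(b+w)+w^2>0.
\]
Each payoff is strictly concave in own effort, so best responses are continuous and Brouwer's theorem gives an equilibrium. Marginal payoffs at zero effort are positive, so every equilibrium is interior and solves~\eqref{eq:foc}. Uniqueness follows as in \citet{Rosen1965}: if two solutions differed by $\xi\neq0$, then $\xi^\top\mathbf J\xi$ would integrate to zero along the segment joining them, whereas $\xi^\top\mathbf J\xi=(a-w)\xi_1^2+(b+w)\xi_2^2>0$.

By the implicit function theorem, the solution is continuously differentiable, with
\[
\mathbf J\begin{pmatrix}de_m\\de_n\end{pmatrix}
=\begin{pmatrix}w+g\\w-g\end{pmatrix}dh+\begin{pmatrix}0\\\lambda\end{pmatrix}d\theta_n,
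\qquad\lambda=\frac{c'(e_n)}{\alpha\theta_n^2}>0.
\]
Solving this system gives
\begin{align*}
D\,\frac{\partial e_n}{\partial\theta_n}&=(a-w)\lambda>0,&
D\,\frac{\partial x}{\partial\theta_n}&=-a\lambda<0,\\
D\,\frac{\partial x}{\partial h}&=ab+(a+b)g>0,&
D\,\frac{\partial S}{\partial h}&=(a+b+4g)w-(a-b)g.
\end{align*}
The last claim follows because~\eqref{eq:reg} reads $w/g\leq(a-b)/(a+b+4g)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sign}}

\begin{proof}
By the manager's first-order condition, $\partial U/\partial\theta_n=\alpha\delta\,\partial e_n/\partial\theta_n$, which has the sign of $\delta$.

We have $0<\phi'\leq1/\kappa$ on $[0,c'(\bar e)]$, and this interval contains $[0,2\bar\theta]$ because $c$ is convex. By~\eqref{eq:foc},
\[
T-S=\bigl[\phi(2\alpha\theta_mG)-\phi(2\alpha\theta_mG-\alpha\theta_m\delta)\bigr]
+\bigl[\phi(\alpha\theta_n)-\phi(\alpha\theta_n-\alpha\theta_n\delta)\bigr].
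\]
Hence $T-S=k\delta$ for some $k$ with $0<k\leq2\bar\theta/\kappa<1/g$, where the last inequality is from~\eqref{A1}. Since $G/g-S=\delta/g$, it follows that $Z=(1/g-k)\delta$, which also has the sign of $\delta$.

Finally, $Z$ is strictly decreasing in $\theta_n$ because $\phi$ is strictly increasing, and~\eqref{A1} gives $\partial Z/\partial x\geq(G/g)'-2\alpha\theta_mg/\kappa>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}
Let $z(h,\theta)=Z(x(h,\theta),\theta)$, where $x(h,\theta)$ is the equilibrium lead against a hire of ability $\theta$. By Lemmas~\ref{lem:tournament} and~\ref{lem:sign}, $z$ is continuous, strictly increasing in $h$, strictly decreasing in $\theta$, and has the sign of $\partial U/\partial\theta$. So $U(h,\cdot)$ has a unique maximizer, and this maximizer is $\bar\theta$ exactly when $z(h,\bar\theta)\geq0$.

(i) At $h=\bar H\geq2\bar e$, we have $x\geq S>0$, so unimodality gives $G(x)\geq\frac12+xg(x)>Sg(x)$. Thus $z(\bar H,\bar\theta)>0$. Take $\bar h$ to be the least feasible $h$ with $z(h,\bar\theta)\geq0$.

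(ii) There is nothing to prove unless $\bar h>-\bar H$, in which case $z(\bar h,\bar\theta)=0$. Suppose that $h<h'$ and $z(h,\theta)=z(h',\theta')=0$, with leads $x$ and $x'$. Monotonicity of $z$ gives $\theta<\theta'$. Since $Z(x,\theta)=Z(x',\theta')$, monotonicity of $Z$ gives $x<x'$. At both points $\delta=0$, so~\eqref{eq:efforts} applies and both efforts are strictly larger at $h'$. This proves the first claim. Taking $(h',\theta')=(\bar h,\bar\theta)$ proves the second whenever $z(h,\theta_n^*(h))=0$.

For any other $h<\bar h$, the manager hires $\underline\theta\leq\theta_m$ and $\delta<0$. Adding the equations in~\eqref{eq:foc} gives
\[
\kappa S\leq c'(e_m)+c'(e_n)
=\alpha\underline\theta+2\alpha\theta_mg(x)S+\alpha(\theta_m-\underline\theta)\delta
\leq\alpha\underline\theta+2\bar\theta g(0)S.
\]
By~\eqref{A2}, $S\leq\alpha\bar\theta/\bar\kappa\leq\phi(\alpha\bar\theta)$. At $\bar h$, the new hire alone supplies $\phi(\alpha\bar\theta)$ and the manager's effort is positive, so output there is strictly larger.

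(iii) and (iv). By (i) and (ii), the principal's problem is to maximize the continuous function $S(h,\bar\theta)$ over $[\bar h,\bar H]$. A maximizer exists, and each one induces $\bar\theta$. By Lemma~\ref{lem:tournament}, this function is nonincreasing if~\eqref{eq:reg} holds for all $h>\bar h$, and strictly decreasing if~\eqref{eq:reg} holds strictly.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:uniform}}

\begin{proof}
If $\gamma=0$, then $e_i=\tau\theta_i/2$, and (i) and (ii) are immediate. Let $\gamma>0$. In equilibrium $S>0$, since an agent weakly favored by the head start gains from a little effort against an idle rival. No equilibrium has $|x|=M/2$. There the sure loser's right derivative, $\beta+\gamma S/M-e_i/\theta_i$, would be nonpositive, so $e_i>\beta\theta_i$, and reducing effort to $\beta\theta_i$ would pay.

Put $q=\tau/2+\gamma h/M$ and $r=2\gamma/M<1/\bar\theta$. For $|x|<M/2$,
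\begin{equation}\label{eq:um}
u_m=q(e_m+e_n)+\frac r2\,(e_m^2-e_n^2)-\frac{e_m^2}{2\theta_m}.
\end{equation}
Write $d=\partial u_m/\partial e_n$. The new hire's first-order condition is always $e_n=\theta_n(\tau-d)$, and the two first-order conditions leave one candidate in each regime:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{regime}&(e_m,e_n)&d\\\hline
x<-M/2&(\beta\theta_m,\ \alpha\theta_n)&\beta\\
|x|<M/2&\bigl(\frac{q\theta_m}{1-r\theta_m},\ \frac{(\tau-q)\theta_n}{1-r\theta_n}\bigr)&q-re_n\\
x>M/2&(\alpha\theta_m,\ \beta\theta_n)&\alpha
\end{array}
\]
Every effort profile satisfies $q-re_n\leq\tau/2+\gamma x/M$. Consequently,
\begin{equation}\label{eq:separate}
q-re_n<\alpha\ \text{ if }x<M/2,\qquad q-re_n<\beta\ \text{ if }x<-M/2.
\end{equation}

(i) Let $L=u_m-\tau e_n+e_n^2/(2\theta_n)$. Then $L-u_m$ does not depend on $e_m$, and $L+u_n$ does not depend on $e_n$. The equilibria are therefore the saddle points of $L$, and saddle points are interchangeable.\footnote{For saddle points $(e_m,e_n)$ and $(e_m',e_n')$, we have $L(e_m,e_n)\leq L(e_m,e_n')\leq L(e_m',e_n')\leq L(e_m',e_n)\leq L(e_m,e_n)$. All four values are equal, so $(e_m,e_n')$ and $(e_m',e_n)$ are saddle points too.} So if there are two equilibria, there are two that differ in only one agent's effort. By symmetry, suppose they share $e_n$. They lie in different regimes, yet they have the same $d=\tau-e_n/\theta_n$. This contradicts the table, by~\eqref{eq:separate} and $\beta<\alpha$.

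(ii) Let $\theta_n$ be an optimal hire. In the two outer regimes, $S\leq\tau\bar\theta$. Suppose instead that $|x|<M/2$. The equilibrium stays in this regime for nearby abilities, since otherwise a limit of outer-regime equilibria would be a second equilibrium at $\theta_n$. By~\eqref{eq:separate}, $d<\tau$, so $e_n>0$. The table then shows that $e_n$ has a positive derivative in $\theta_n$, while $e_m$ is constant. The derivative of the manager's payoff thus has the sign of $d$. She is free to move $\theta_n$ toward $\theta_m$, so $(\theta_m-\theta_n)d\leq0$. Adding the first-order conditions $e_m=\theta_m(d+rS)$ and $e_n=\theta_n(\tau-d)$ gives
\begin{equation}\label{eq:sum}
(1-\mu\gamma)S=\tau\theta_n+(\theta_m-\theta_n)d\leq\tau\bar\theta.
\end{equation}

(iii) Here $\tau=\gamma=\alpha$ and $q=r\alpha\bar\theta$, so the middle candidate is
\[
e_m=\frac{\alpha\bar\theta}{1-\mu\alpha}-\alpha\bar\theta,\qquad
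e_n=\alpha\theta_n\,\frac{1-r\bar\theta}{1-r\theta_n}\leq\alpha\bar\theta.
\]
Then $h-e_n>-M/2$ and, by hypothesis, $h+e_m<M/2$. So $|x|<M/2$ at the candidate, and neither agent becomes a sure loser by deviating. Each agent's winning probability is therefore the minimum of $1$ and an affine function of own effort, and each payoff is the minimum of two concave quadratics. The first-order conditions thus suffice, and the candidate is an equilibrium for every $\theta_n$.

As $\theta_n$ rises to $\bar\theta$, the effort $e_n$ rises strictly to $\alpha\bar\theta=q/r$, where~\eqref{eq:um} peaks in $e_n$. The manager hires $\bar\theta$, and $S=\alpha\bar\theta/(1-\mu\alpha)$.

Any head start that attains this output has $S>\tau\bar\theta$, so it leads to the middle regime and to equality in~\eqref{eq:sum}. Hence $\theta_n=\bar\theta$ and, if $\theta_m<\bar\theta$, also $d=0$. Then $q=re_n=r\alpha\bar\theta$, which determines $h$.
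\end{proof}

\subsection{Proof of Proposition~\ref{prop:payout}}

\begin{proof}
Let $s=\sqrt{1-\mu}\in(0,1)$. By Lemma~\ref{lem:uniform}(ii), $\gamma\leq\tau$, and the Cauchy--Schwarz inequality, every admissible contract satisfies
\[
\frac{\bar\theta}{\Pi}\geq\frac{1-\mu\gamma}{\tau(1-\tau)}\geq\frac{1-\mu\tau}{\tau(1-\tau)}
=\frac1\tau+\frac{s^2}{1-\tau}\geq(1+s)^2=\frac1{(\alpha^*)^2}.
\]
The second inequality is an equality exactly when $\beta=0$, and the third exactly when $\tau=\alpha^*$. Since $1-\mu\alpha^*=s$, the hypothesis of Lemma~\ref{lem:uniform}(iii) at $\alpha^*$ reads $\bar\theta/s<M$, which is the assumption $M(M-2\theta_m)>\bar\theta^2$. So $(\alpha^*,0,h^*)$ is admissible, induces $\bar\theta$, and makes the first inequality an equality as well. If $\theta_m<\bar\theta$, no other head start does so.
\end{proof}

\singlespacing
\end{document}
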